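# A short derivation of the stationary compressible Reynolds equation from the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciuperca, Feireisl, Jai and Petrov proved that steady compressible flows with a hard sphere pressure law in a thin film converge to solutions of the Reynolds system. We give a short proof of their theorem. One estimate, obtained by solving a divergence equation in vertical columns of the film, shows that the pressure is bounded, compact and independent of the vertical variable in the limit. It also gives strong convergence up to the boundary. Separately, we reprove their existence theorem with a single approximation parameter.

**Key words.** compressible fluids, lubrication, Reynolds equation, hard sphere pressure, divergence equation

**AMS Subject Classification.** 35Q30, 76A20, 76D08, 76N10

## 1 Introduction

Lubrication theory replaces the equations of a viscous fluid in a narrow gap by the Reynolds equation [16]. For a compressible fluid, density and pressure are related nonlinearly, so a justification of this reduction requires strong convergence of the pressure.

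The density $\varrho$ and velocity $\mathbf u$ of a steady barotropic flow in a domain $\Omega$ of dimension $N=2,3$ satisfy
$$
\operatorname{div}(\varrho\mathbf u)=0,\qquad \operatorname{div}(\varrho\mathbf u\otimes\mathbf u)+\nabla p(\varrho)=\operatorname{div}\mathbb S(\nabla\mathbf u),\tag{1.1}
$$
where $\mathbb S(\mathbb A)=\mu(\mathbb A+\mathbb A^{\mathsf T})+\lambda(\operatorname{tr}\mathbb A)\mathbb I$ and $\mu,\lambda>0$. We prescribe a tangential boundary velocity and the mass:
$$
\mathbf u=\bar{\mathbf u}\ \text{ and }\ \bar{\mathbf u}\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \int_\Omega\varrho=M.\tag{1.2}
$$
The pressure is of hard sphere type:
$$
p:[0,\bar\varrho)\to[0,\infty)\ \text{ is continuous and non-decreasing},\qquad \lim_{r\to\bar\varrho}p(r)=\infty.\tag{1.3}
$$

The incompressible limit was justified by Bayada and Chambat [1]. Marušić-Paloka and Starčević [14, 15] treated gas lubrication by decomposing the pressure, and Chupin and Sart [6] studied a model with density-dependent viscosities. The thin film limit of (1.1)–(1.3) is the main theorem of Ciuperca, Feireisl, Jai and Petrov [7, Theorem 3.2]. They bound the pressure with two Bogovskii test functions. They then prove its local compactness by testing with $\varphi\nabla\Delta^{-1}[\varphi p(\varrho)]$ and analysing the resulting singular integrals. Another route to compactness is the decomposition theorem of Casado-Díaz, Luna-Laynez and Suárez-Grau [5], used for instance in [3]. It splits the pressure into a Sobolev function of the horizontal variable and a small remainder.

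Our argument is closest in spirit to these decompositions, but it needs no Sobolev approximant. We cut the film into columns of a width $\ell$ that stays fixed as the thickness tends to zero. The usual thin domain Bogovskii estimate, applied in each column, puts the pressure within $C\ell$ of its column averages. Nothing has to be matched between columns. The averages lie in a finite-dimensional space, so compactness follows as in the classical proof of Rellich's theorem from Poincaré's inequality on small cubes. The energy estimate follows [7]. Besides Sobolev-type inequalities, we quote only the solvability of the divergence equation on the unit cube and the DiPerna–Lions renormalization lemma.

The limit theorem concerns any given family of weak solutions. For completeness we also shorten the proof that such solutions exist [7, Theorem 2.1]. The construction in [7] has three levels of approximation; see [11] for a recent extension. One level suffices if the enthalpy is taken as the unknown, a device borrowed from entropy methods [12, 4]. The limit passage there uses Lions' effective viscous flux [13] and, as in [7], Minty's monotonicity argument.

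Section 2 deals with existence. Section 3 proves the main result, Theorem 3.2, and takes from Section 2 only the definition of a weak solution. The Appendix contains three auxiliary lemmas. We write $\|\cdot\|_q$ for the $L^q$ norm on the domain at hand, $\|\cdot\|=\|\cdot\|_2$, and $\langle f\rangle_K$ for the mean of $f$ over $K$.

## 2 Weak solutions and their existence

Let $\Omega$ be a bounded $C^2$ domain in $\mathbb R^N$, or a periodic film as in (3.1) below. A *weak solution* of (1.1)–(1.2) is a pair with $0\le\varrho<\bar\varrho$ a.e., $\int\varrho=M$, $p(\varrho)\in L^2(\Omega)$ and $\mathbf u-\bar{\mathbf u}\in W^{1,2}_0(\Omega)$, such that
$$
\int\varrho\mathbf u\cdot\nabla\varphi=0,\qquad \int p(\varrho)\operatorname{div}\boldsymbol\psi=\int\bigl(\mathbb S(\nabla\mathbf u)-\varrho\mathbf u\otimes\mathbf u\bigr):\nabla\boldsymbol\psi\tag{2.1}
$$
for all $\varphi\in C^1(\overline\Omega)$ and $\boldsymbol\psi\in W_0^{1,2}(\Omega)$. This is the definition used in [7].

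**Theorem 2.1.** *Assume (1.3). Let $\bar{\mathbf u}\in W^{1,2}(\Omega)$ satisfy $\bar{\mathbf u}\cdot\mathbf n=0$ on $\partial\Omega$, and let $0<\varrho_M:=M/|\Omega|<\bar\varrho$. Then a weak solution exists.*

### 2.1 The approximate problem

We first modify $\bar{\mathbf u}$ inside $\Omega$ by a cut-off of Hopf type. Let $d$ be the distance to $\partial\Omega$ and $\chi_\eta=(1-d/\eta)^+$. Since $\bar{\mathbf u}\cdot\nabla d$ has zero trace, Poincaré's inequality along the normals gives
$$
\|\operatorname{div}(\chi_\eta\bar{\mathbf u})\|\le C\|\bar{\mathbf u}\|_{W^{1,2}(\{d<\eta\})}\to0\quad\text{as }\eta\to0.
$$
Also $\|\chi_\eta\bar{\mathbf u}\|_4\to0$. Subtracting the solution of (A.1) with right-hand side $\operatorname{div}(\chi_\eta\bar{\mathbf u})$, we may assume that $\operatorname{div}\bar{\mathbf u}=0$ and that $\|\bar{\mathbf u}\|_4$ is as small as we wish.

For $\mathbf w\in W_0^{1,2}$ we have $\int\mathbb S(\nabla\mathbf w):\nabla\mathbf w\ge\mu\|\nabla\mathbf w\|^2$ and $\|\mathbf w\|_4\le C\|\nabla\mathbf w\|$. We can therefore fix $\bar{\mathbf u}$ so that, whenever $\mathbf u=\mathbf w+\bar{\mathbf u}$ and $0\le\varrho\le\bar\varrho$,
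$$
\int\mathbb S(\nabla\mathbf u):\nabla\mathbf w-\int\varrho(\mathbf u\cdot\nabla\mathbf w)\cdot\bar{\mathbf u}\ge\frac\mu2\|\nabla\mathbf w\|^2-C.\tag{2.2}
$$

For $0<\delta<1$ put $p_\delta(r)=p(r)+\delta r$. The enthalpy $H(r)=\int_{\varrho_M}^r\sigma^{-1}\,\mathrm dp_\delta(\sigma)$ is an increasing homeomorphism of $(0,\bar\varrho)$ onto $\mathbb R$. Let $R$ be its inverse. Then $R(0)=\varrho_M$ and $(p_\delta\circ R)'=R$. Since $\mathrm dH\ge\delta\,\mathrm dr/r$, both $\log R$ and $R$ are Lipschitz.

For $(\mathbf w,\theta)$ in $X=W_0^{1,2}(\Omega;\mathbb R^N)\times W^{1,2}(\Omega)$ set
$$
\mathbf u=\mathbf w+\bar{\mathbf u},\qquad\varrho=R(\theta),\qquad P=p_\delta(\varrho),\qquad\text{so that}\quad\nabla P=\varrho\nabla\theta.
$$
We seek $(\mathbf w,\theta)$ such that, for all $(\boldsymbol\psi,\varphi)\in X$,
$$
\delta\int\nabla\theta\cdot\nabla\varphi+\delta\int(\varrho-\varrho_M)\varphi-\int\varrho\mathbf u\cdot\nabla\varphi=0,\tag{2.3}
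$$
$$
\int\bigl(\mathbb S(\nabla\mathbf u)-\varrho\mathbf u\otimes\mathbf u\bigr):\nabla\boldsymbol\psi-\int P\operatorname{div}\boldsymbol\psi+\frac12\int\varrho\mathbf u\cdot\nabla(\mathbf w\cdot\boldsymbol\psi)=0.\tag{2.4}
$$

### 2.2 Solvability and uniform bounds

Give $X$ the scalar product $\int\mathbb S(\nabla\mathbf w):\nabla\boldsymbol\psi+\delta\int(\nabla\theta\cdot\nabla\varphi+\theta\varphi)$. Let $\mathcal A(\mathbf w,\theta)\in X$ represent the sum of the left-hand sides of (2.3) and (2.4).

Along a weakly convergent sequence in $X$, the functions $\theta,\varrho,P$ converge strongly in $L^2$, and $\mathbf w,\varrho\mathbf u$ converge strongly in $L^4$. Hence $\varrho\mathbf u\cdot\nabla\mathbf w$ converges weakly in $L^{4/3}$, and so strongly in $W^{-1,2}$. Thus $\mathcal K=I-\mathcal A$ is continuous and compact.

Test with $\xi=(\mathbf w,\theta)$. The pressure terms cancel, because $\int\varrho\mathbf u\cdot\nabla\theta=\int\mathbf u\cdot\nabla P=-\int P\operatorname{div}\mathbf w$. The remaining terms of (2.4) form the left-hand side of (2.2). Therefore
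$$
(\mathcal A\xi,\xi)\ge\frac\mu2\|\nabla\mathbf w\|^2+\delta\|\nabla\theta\|^2+\delta\int\bigl(R(\theta)-R(0)\bigr)\theta-C,\tag{2.5}
$$
with $C$ independent of $\delta$. The last integrand is non-negative, and is at least $c_\delta|\theta|$ where $|\theta|\ge1$, for some $c_\delta>0$. So the set $\{\xi:(\mathcal A\xi,\xi)\le0\}$ is bounded. It contains every solution of $\xi=t\mathcal K\xi$ with $0<t\le1$. By Schaefer's theorem [9, §9.2.2], $\mathcal K$ has a fixed point, which is a solution $(\mathbf w_\delta,\theta_\delta)$ of (2.3)–(2.4).

By (2.5), $\|\nabla\mathbf w_\delta\|^2+\delta\|\nabla\theta_\delta\|^2\le C$. Equation (2.3) then gives $\int\varrho_\delta=M$ and
$$
\Bigl|\int\varrho_\delta\mathbf u_\delta\cdot\nabla\varphi\Bigr|\le C\sqrt\delta\,\|\varphi\|_{W^{1,2}}.\tag{2.6}
$$
Equation (2.4) gives $|\int P_\delta\operatorname{div}\boldsymbol\psi|\le C\|\nabla\boldsymbol\psi\|$, so $\|P_\delta-\langle P_\delta\rangle_\Omega\|\le C$ by (A.1). By Lemma A.3, $P_\delta$ is bounded in $L^2$.

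### 2.3 Limit $\delta\to0$

Along a subsequence, $\varrho_\delta\rightharpoonup\varrho$ weakly-$*$ in $L^\infty$, and $\mathbf u_\delta\to\mathbf u$ weakly in $W^{1,2}$ and strongly in $L^4$. We may also assume $P_\delta\rightharpoonup\overline p$ and $\varrho_\delta P_\delta\rightharpoonup\overline{\varrho p}$ in $L^2$. For smooth $\boldsymbol\psi$, the last term of (2.4) tends to zero by (2.6). Thus (2.1) holds with $\overline p$ in place of $p(\varrho)$, and it remains to identify $\overline p$.

For $\varphi=\log(\varrho_\delta/\varrho_M)$, the first two terms of (2.3) are non-negative. Hence $\int\varrho_\delta\operatorname{div}\mathbf u_\delta=-\int\mathbf u_\delta\cdot\nabla\varrho_\delta\le0$. Lemma A.2 gives $\int\varrho\operatorname{div}\mathbf u=0$, so
$$
\limsup_{\delta\to0}\int(\varrho_\delta-\varrho)\operatorname{div}\mathbf u_\delta\le0.\tag{2.7}
$$

Let $B\Subset\Omega$ be a small ball and $\zeta\in C_c^\infty(B)$. Let $\Phi_\delta$ be the Newtonian potential with $\Delta\Phi_\delta=(\varrho_\delta-\varrho)1_B$. By the Calderón–Zygmund inequality, $\nabla\Phi_\delta\to0$ weakly in $W^{1,4}(B)$, hence uniformly. Take $\boldsymbol\psi_\delta=\zeta\nabla\Phi_\delta$ in (2.4). The two inertial terms add up to
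$$
\int\varrho_\delta(\mathbf u_\delta\cdot\nabla\mathbf u_\delta)\cdot\boldsymbol\psi_\delta-\int\varrho_\delta\mathbf u_\delta\cdot\nabla\bigl((\mathbf u_\delta-\tfrac12\mathbf w_\delta)\cdot\boldsymbol\psi_\delta\bigr),
$$
which tends to zero by uniform convergence and (2.6). The viscous term equals
$$
(2\mu+\lambda)\int\operatorname{div}\mathbf u_\delta\operatorname{div}\boldsymbol\psi_\delta+\mu\int\operatorname{curl}\mathbf u_\delta\cdot\operatorname{curl}\boldsymbol\psi_\delta.
$$
Both $\operatorname{curl}\boldsymbol\psi_\delta$ and $\operatorname{div}\boldsymbol\psi_\delta-\zeta(\varrho_\delta-\varrho)$ tend to zero uniformly. Consequently
$$
\bigl(P_\delta-(2\mu+\lambda)\operatorname{div}\mathbf u_\delta\bigr)(\varrho_\delta-\varrho)\to0
$$
in distributions. Being bounded in $L^2(\Omega)$, this sequence also tends to zero weakly in $L^2(\Omega)$. With (2.7) we obtain $\int(\overline{\varrho p}-\varrho\overline p)\le0$.

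On the other hand, $(P_\delta-p_\delta(r))(\varrho_\delta-r)\ge0$. Passing to the limit for rational $r$ and using continuity, we find that almost everywhere
$$
\overline{\varrho p}-\varrho\overline p\ge(p(r)-\overline p)(\varrho-r)\quad\text{for all }r\in[0,\bar\varrho).
$$
Letting $r\uparrow\varrho$, or taking $r=0$ where $\varrho=0$, shows that the left-hand side is non-negative. It therefore vanishes. Thus $\overline p\ge p(r)$ for $r<\varrho$, and $\overline p\le p(r)$ for $r>\varrho$. Since $p(0)\le\overline p<\infty$ a.e., (1.3) gives $\varrho<\bar\varrho$ and $\overline p=p(\varrho)$. This proves Theorem 2.1. ∎

## 3 Derivation of the Reynolds system

Let $D=1,2$, let $\mathbb T^D=\mathbb R^D/\mathbb Z^D$, and let $h\in C^2(\mathbb T^D)$ be positive. The fluid fills the film
$$
Q_\varepsilon=\{(x_h,z):x_h\in\mathbb T^D,\ 0<z<\varepsilon h(x_h)\}.\tag{3.1}
$$
The lower wall moves with constant velocity $(\mathbf s,0)$ and the upper wall is at rest. The pressure is $\varepsilon^{-2}p(\varrho)$, where $p$ satisfies (1.3) and is now *strictly* increasing. We consider arbitrary weak solutions $\varrho_\varepsilon$, $\mathbf u_\varepsilon=(\mathbf u_{h,\varepsilon},V_\varepsilon)$ whose masses satisfy
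$$
\sup_\varepsilon M_\varepsilon/|Q_\varepsilon|<\bar\varrho.\tag{3.2}
$$

Put $Z=z/\varepsilon$ and regard all functions as defined on $Q=Q_1$, so that $\int_Q\varrho_\varepsilon=M_\varepsilon/\varepsilon$. Write
$$
\nabla_\varepsilon=(\varepsilon\nabla_h,\partial_Z),\qquad\operatorname{div}_\varepsilon\boldsymbol\psi=\operatorname{tr}\nabla_\varepsilon\boldsymbol\psi,\qquad p_\varepsilon=p(\varrho_\varepsilon).
$$
Then (2.1) becomes
$$
\int_Q\varrho_\varepsilon\mathbf u_\varepsilon\cdot\nabla_\varepsilon\varphi=0,\tag{3.3}
$$
$$
\frac1\varepsilon\int_Qp_\varepsilon\operatorname{div}_\varepsilon\boldsymbol\psi=\int_Q\mathbb G_\varepsilon:\nabla_\varepsilon\boldsymbol\psi,\qquad\mathbb G_\varepsilon:=\mathbb S(\nabla_\varepsilon\mathbf u_\varepsilon)-\varepsilon\varrho_\varepsilon\mathbf u_\varepsilon\otimes\mathbf u_\varepsilon,\tag{3.4}
$$
for $\varphi\in C^1(\overline Q)$ and $\boldsymbol\psi\in W_0^{1,2}(Q)$. Constants below do not depend on $\varepsilon$.

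### 3.1 Uniform estimates

#### 3.1.1 Velocity

Let $\bar{\mathbf u}=((1-Z/\min h)^+\mathbf s,0)$. This field has the prescribed boundary values, $\operatorname{div}_\varepsilon\bar{\mathbf u}=0$, and $\bar{\mathbf u}$ and $\nabla_\varepsilon\bar{\mathbf u}$ are uniformly bounded. Test (3.4) with $\mathbf w=\mathbf u_\varepsilon-\bar{\mathbf u}$.

The pressure term vanishes by Lemma A.2, applied to $\mathbf v=(\varepsilon\mathbf u_{h,\varepsilon},V_\varepsilon)$. Moreover $\int\varrho_\varepsilon(\mathbf u_\varepsilon\cdot\nabla_\varepsilon\mathbf w)\cdot\mathbf w=0$. Indeed $\varrho_\varepsilon\mathbf u_\varepsilon\in L^3$, so (3.3) extends by density to $\varphi=|\mathbf w|^2\in W^{1,3/2}$. Using $\|\mathbf w\|\le C\|\partial_Z\mathbf w\|$, we get
$$
\begin{aligned}
\mu\|\nabla_\varepsilon\mathbf w\|^2&\le\int\mathbb S(\nabla_\varepsilon\mathbf w):\nabla_\varepsilon\mathbf w
=\varepsilon\int\varrho_\varepsilon(\mathbf u_\varepsilon\cdot\nabla_\varepsilon\mathbf w)\cdot\bar{\mathbf u}-\int\mathbb S(\nabla_\varepsilon\bar{\mathbf u}):\nabla_\varepsilon\mathbf w\\
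&\le C\varepsilon\|\nabla_\varepsilon\mathbf w\|^2+C\|\nabla_\varepsilon\mathbf w\|.
\end{aligned}
$$
For small $\varepsilon$, which we assume from now on, it follows that
$$
\|\mathbf u_\varepsilon\|+\|\nabla_\varepsilon\mathbf u_\varepsilon\|\le C.\tag{3.5}
$$

Extend $\mathbf w$ by zero. On each horizontal slice apply Ladyzhenskaya's inequality $\|v\|_{L^4}^4\le C\|v\|_{L^2}^2\|v\|_{W^{1,2}}^2$, which holds on $\mathbb T^D$ for $D\le2$. Since $\|\mathbf w(\cdot,Z)\|_{L^2(\mathbb T^D)}\le C\|\partial_Z\mathbf w\|$, integration in $Z$ gives
$$
\|\mathbf w\|_4^4\le C\|\partial_Z\mathbf w\|^2\bigl(\|\mathbf w\|^2+\|\nabla_h\mathbf w\|^2\bigr)\le C\varepsilon^{-2}.
$$
Hence $\varepsilon\|\mathbf u_\varepsilon\|_4^2\le C$, and
$$
\|\mathbb G_\varepsilon\|\le C.\tag{3.6}
$$

#### 3.1.2 Pressure

For $\ell=1,\frac12,\frac13,\dots$, divide $\mathbb T^D$ into cubes of side $\ell$. Call the part of $Q$ above such a cube a *column*. Let $E_\ell q$ be the function equal to $\langle q\rangle_K$ on each column $K$.

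**Lemma 3.1.** *If $\varepsilon\le\ell$, then $\|p_\varepsilon-E_\ell p_\varepsilon\|\le C\ell$, with $C$ independent of $\varepsilon$ and $\ell$.*

*Proof.* Let $K$ be the column above $a+\ell(0,1)^D$, and put $f=p_\varepsilon-\langle p_\varepsilon\rangle_K$ on $K$. The substitution $x_h=a+\ell y$ turns $K$ into
$$
K_g=\{(y,Z):y\in(0,1)^D,\ 0<Z<g(y)\},\qquad g(y)=h(a+\ell y).
$$
Here $\min g\ge\min h$ and $\|g\|_{C^2}\le\|h\|_{C^2}$. By Lemma A.1 there is $\mathbf b=(\mathbf b_h,b_Z)\in W^{1,2}_0(K_g)$ with
$$
\operatorname{div}\mathbf b(y,Z)=f(a+\ell y,Z),\qquad\|\nabla\mathbf b\|_{L^2(K_g)}\le C\|\operatorname{div}\mathbf b\|_{L^2(K_g)},
$$
where $C$ depends only on $h$. Define
$$
\boldsymbol\psi(a+\ell y,Z)=(\ell\,\mathbf b_h,\ \varepsilon\,b_Z)(y,Z)\ \text{ in }K,\qquad\boldsymbol\psi=0\ \text{ outside }K.
$$
Then $\operatorname{div}_\varepsilon\boldsymbol\psi=\varepsilon f$ in $K$. The four blocks of $\nabla_\varepsilon\boldsymbol\psi$ are
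$$
\varepsilon\nabla_y\mathbf b_h,\qquad\ell\,\partial_Z\mathbf b_h,\qquad(\varepsilon^2/\ell)\nabla_yb_Z,\qquad\varepsilon\,\partial_Zb_Z,
$$
and each coefficient is at most $\ell$. So $\|\nabla_\varepsilon\boldsymbol\psi\|_{L^2(K)}\le C\ell\|f\|_{L^2(K)}$, and (3.4) yields
$$
\|f\|_{L^2(K)}^2=\int_Kp_\varepsilon f=\int_K\mathbb G_\varepsilon:\nabla_\varepsilon\boldsymbol\psi\le C\ell\,\|\mathbb G_\varepsilon\|_{L^2(K)}\|f\|_{L^2(K)}.
$$
Thus $\|f\|^2_{L^2(K)}\le C\ell^2\|\mathbb G_\varepsilon\|^2_{L^2(K)}$. Sum over the columns and use (3.6). ∎

### 3.2 Passage to the limit

#### 3.2.1 Pressure and density

Lemma 3.1 with $\ell=1$ bounds $p_\varepsilon-\langle p_\varepsilon\rangle_Q$ in $L^2(Q)$. By (3.2) and Lemma A.3, $p_\varepsilon$ itself is bounded. Pass to a subsequence with $p_\varepsilon\rightharpoonup P$ in $L^2(Q)$.

Fix $\ell$. Since $E_\ell$ has finite rank, $E_\ell p_\varepsilon\to E_\ell P$ strongly. Lemma 3.1 and weak lower semicontinuity give $\|P-E_\ell P\|\le C\ell$. By the triangle inequality,
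$$
\limsup_{\varepsilon\to0}\|p_\varepsilon-P\|\le2C\ell.
$$
As $\ell$ is arbitrarily small, $p_\varepsilon\to P$ strongly in $L^2(Q)$. Moreover $P=\lim_{\ell\to0}E_\ell P$ does not depend on $Z$, and $P\in L^2(\mathbb T^D)$ because $\min h>0$.

Along a further subsequence, $p_\varepsilon\to P$ a.e. The function $p$ is a homeomorphism of $[0,\bar\varrho)$ onto $[p(0),\infty)$. Hence $\varrho_\varepsilon\to\varrho:=p^{-1}(P)$ a.e., and by bounded convergence in $L^q(Q)$ for every finite $q$. In particular $M_\varepsilon/\varepsilon\to\int_Q\varrho$.

#### 3.2.2 The limit equations

By (3.5), we may assume $\mathbf u_\varepsilon\rightharpoonup(\mathbf u_h,V)$ and $\partial_Z\mathbf u_\varepsilon\rightharpoonup\partial_Z(\mathbf u_h,V)$ in $L^2(Q)$. The traces at $Z=0$ and $Z=h$ are bounded linear maps from $\{v:v,\partial_Zv\in L^2(Q)\}$ to $L^2(\mathbb T^D)$. So the boundary conditions pass to the limit.

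Taking $\varphi=\varphi(x_h)$ in (3.3) gives $\int_Q\varrho_\varepsilon\mathbf u_{h,\varepsilon}\cdot\nabla_h\varphi=0$. This identity passes to the limit because $\varrho_\varepsilon$ converges strongly.

Taking $\boldsymbol\psi=(\boldsymbol\psi_h,0)\in C_c^\infty(Q)$ in (3.4) and using (3.6) gives
$$
\int_Qp_\varepsilon\operatorname{div}_h\boldsymbol\psi_h=\int_Q\bigl(\mu\,\partial_Z\mathbf u_{h,\varepsilon}+\varepsilon\mu\nabla_hV_\varepsilon-\varepsilon\varrho_\varepsilon V_\varepsilon\mathbf u_{h,\varepsilon}\bigr)\cdot\partial_Z\boldsymbol\psi_h+O(\varepsilon).
$$
By (3.5), the last two terms in the bracket contribute $O(\varepsilon)$; for the first of them we integrate by parts in $x_h$. Hence $\int_Qp(\varrho)\operatorname{div}_h\boldsymbol\psi_h=\mu\int_Q\partial_Z\mathbf u_h\cdot\partial_Z\boldsymbol\psi_h$. We have proved the main result.

**Theorem 3.2.** *Let $D=1,2$, $\mathbf s\in\mathbb R^D$ and $0<h\in C^2(\mathbb T^D)$. Let $p$ satisfy (1.3) and be strictly increasing. Let $(\varrho_\varepsilon,\mathbf u_{h,\varepsilon},V_\varepsilon)$ be weak solutions of the rescaled problem (3.3)–(3.4), with velocity $(\mathbf s,0)$ at $Z=0$, velocity $0$ at $Z=h$, and masses satisfying (3.2). Then, along a subsequence $\varepsilon\to0$,*
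$$
M_\varepsilon/\varepsilon\to M,\qquad\varrho_\varepsilon\to\varrho\ \text{ in }L^q(Q)\ \ (1\le q<\infty),\qquad p(\varrho_\varepsilon)\to p(\varrho)\ \text{ in }L^2(Q),
$$
$$
(\mathbf u_{h,\varepsilon},V_\varepsilon)\rightharpoonup(\mathbf u_h,V),\qquad\partial_Z(\mathbf u_{h,\varepsilon},V_\varepsilon)\rightharpoonup\partial_Z(\mathbf u_h,V)\quad\text{in }L^2(Q).
$$
*The limit satisfies*
$$
\varrho=\varrho(x_h),\qquad0\le\varrho<\bar\varrho\ \text{ a.e.},\qquad p(\varrho)\in L^2(\mathbb T^D),\qquad\int_Q\varrho=\int_{\mathbb T^D}h\varrho=M,
$$
*the boundary conditions $\mathbf u_h|_{Z=0}=\mathbf s$ and $\mathbf u_h|_{Z=h}=0$, and, in distributions, the Reynolds system*
$$
\operatorname{div}_h\int_0^{h(x_h)}\varrho\,\mathbf u_h\,\mathrm dZ=0,\qquad-\mu\,\partial_Z^2\mathbf u_h+\nabla_hp(\varrho)=0.
$$

**Remark 3.3.** This contains [7, Theorem 3.2]. There it is also assumed that $h\in C^{2+\nu}$, that $p\in C^1(0,\bar\varrho)$ with $p'>0$, and that $\inf M_\varepsilon/\varepsilon>0$. Strong convergence of the pressure is obtained there in $L^2_{\rm loc}(Q)$.

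## Appendix A. Auxiliary lemmas

### A.1 The divergence equation

We use Bogovskii's theorem [2], [10, Theorem III.3.1]. If $U\subset\mathbb R^N$ is a bounded Lipschitz domain and $f\in L^2(U)$ has zero mean, then there is $\mathbf b$ with
$$
\mathbf b\in W_0^{1,2}(U),\qquad\operatorname{div}\mathbf b=f,\qquad\|\nabla\mathbf b\|\le C(U)\|f\|.\tag{A.1}
$$

**Lemma A.1.** *For $0<g\in C^2([0,1]^D)$, the constant $C(K_g)$ is bounded in terms of $\min g$ and $\|g\|_{C^2}$.*

*Proof.* The function $F(y,t)=g(y)f(y,tg(y))$ has zero mean on the unit cube. Let $\mathbf a=(\mathbf a_h,a_t)$ solve (A.1) for $F$ there, and define $\mathbf b$ by the Piola transform
$$
\mathbf b(y,tg(y))=\Bigl(\frac{\mathbf a_h}g,\ a_t+\frac{t\,\mathbf a_h\cdot\nabla g}g\Bigr)(y,t).
$$
In the coordinates $(y,t)$, the horizontal gradient is $\nabla_y-t(\nabla g/g)\partial_t$, and $\partial_Z=g^{-1}\partial_t$. This gives $\operatorname{div}\mathbf b=g^{-1}\operatorname{div}\mathbf a=f$. It also gives $\|\nabla\mathbf b\|\le C\|\mathbf a\|_{W^{1,2}}\le C\|f\|$, with constants of the stated kind. ∎

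In particular (A.1) holds on a periodic film, which is $K_{\varepsilon h}$ once it is cut open.

### A.2 The work of the pressure

We use the following consequence of the commutator lemma of DiPerna and Lions [8, Lemma II.1]. If $\varrho\in L^\infty$, $\mathbf v\in W^{1,2}_{\rm loc}$ and $\operatorname{div}(\varrho\mathbf v)=0$ in $\mathbb R^N$ or in $\mathbb T^D\times\mathbb R$, then, in distributions,
$$
\operatorname{div}(\beta(\varrho)\mathbf v)+\bigl(\varrho\beta'(\varrho)-\beta(\varrho)\bigr)\operatorname{div}\mathbf v=0\quad\text{for all }\beta\in C^1(\mathbb R).\tag{A.2}
$$

**Lemma A.2.** *Let $0\le\varrho\in L^\infty(\Omega)$ and $\mathbf v\in W^{1,2}(\Omega)$. Suppose that $\mathbf v\cdot\mathbf n=0$ on $\partial\Omega$ and that $\int\varrho\mathbf v\cdot\nabla\varphi=0$ for all $\varphi\in C^1(\overline\Omega)$. If $f:[0,\infty)\to[0,\infty]$ is continuous and non-decreasing and $f(\varrho)\in L^2(\Omega)$, then $\int_\Omega f(\varrho)\operatorname{div}\mathbf v=0$.*

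This covers $f=p$, extended by $\infty$ on $[\bar\varrho,\infty)$.

*Proof.* Extend $\varrho$ by zero and $\mathbf v$ as a $W^{1,2}$ field. Then $\operatorname{div}(\varrho\mathbf v)=0$ in the whole space. The function $f_k=\min\{(f-f(0)-1/k)^+,k\}$ is continuous and vanishes near $0$. So $\beta(r)=r\int_0^r\sigma^{-2}f_k(\sigma)\,\mathrm d\sigma$, extended by zero for $r<0$, is $C^1$ and satisfies $r\beta'-\beta=f_k$. Testing (A.2) with a function equal to $1$ near $\overline\Omega$ gives $\int_\Omega f_k(\varrho)\operatorname{div}\mathbf v=0$. Let $k\to\infty$ by dominated convergence, and use $\int_\Omega\operatorname{div}\mathbf v=0$. ∎

### A.3 The mean pressure

**Lemma A.3.** *Assume (1.3), $0\le\varrho<\bar\varrho$ and $\langle\varrho\rangle_\Omega\le m<\bar\varrho$. Then, for every constant $c$,*
$$
\|p(\varrho)\|\le C\bigl(1+\|p(\varrho)-c\|\bigr),\qquad C=C(p,m,|\Omega|).
$$

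*Proof.* Fix $r\in(m,\bar\varrho)$. By Chebyshev's inequality, the set $A=\{\varrho\le r\}$ has measure at least $(1-m/r)|\Omega|$. On $A$ we have $0\le p(\varrho)\le p(r)$. Hence $|c|\le p(r)+|A|^{-1/2}\|p(\varrho)-c\|$, and the triangle inequality gives the claim. ∎
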